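\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varphi}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The Gumbel limit for the membrane model on regular trees]
{A short proof of the Gumbel limit for the membrane model on regular trees}
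\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cipriani, Dan, Hazra and Ray proved that the maximum of the membrane model on
the $m$-regular tree, $m\ge3$, has Gumbel fluctuations. We give a short,
self-contained proof that needs no estimate on the correlation of any pair of
sites. The spectrum of the covariance is bounded below and above. The lower
bound lets us split off a white noise, which makes the heights conditionally
independent. The upper bound makes the conditional expected number of high
points concentrate. The same argument applies in finite volume, where it
extends the known limit theorem from $m\ge14$ to all $m\ge3$.
\end{abstract}
\maketitle

\section{Introduction}
The membrane model is a Gaussian interface whose energy is the squared norm of
its Laplacian. We consider it on the infinite tree $\T_m$ in which every vertex
has degree $m\ge3$. For $f:\T_m\to\R$ put
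\[
Pf(x):=\frac1m\sum_{y\sim x}f(y),\qquad \Delta:=P-I .
\]
Given a finite set $\Lambda\subset\T_m$, the model with zero boundary
conditions outside $\Lambda$ is the probability measure
\begin{equation}\label{eq:measure}
\prob_\Lambda(\dd\vr):=\frac1{Z_\Lambda}
\exp\Big(-\frac12\sum_{x\in\T_m}(\Delta\vr_x)^2\Big)
\prod_{x\in\Lambda}\dd\vr_x\prod_{x\notin\Lambda}\delta_0(\dd\vr_x).
\end{equation}

On $\mathbb Z^d$ the rescaled maximum has a Gumbel limit for $d\ge5$
\citep{CCH}, and a randomly shifted Gumbel limit for $d=4$ \citep{Schweiger}.
The study of the model on trees is due to \citet{CDHR}. They constructed the
infinite volume measure from the random walk representation of
\citet{Vanderbei}, and their main theorem is the Gumbel limit for the maximum
over a large ball. Its proof computes the covariance explicitly, counts the
pairs of vertices at each distance, and combines the Stein--Chen bound of
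\citet{HJ} with two bivariate Gaussian estimates, one for near pairs and one
for distant pairs.

More recently \citet{HKM} treated the Gaussian free field on regular trees and
random regular graphs by Gaussian interpolation, and \citet{CHHK} carried that
method over to the membrane model on random regular graphs. These works avoid
Stein's method. Their error term is still a sum over pairs of sites, which at
fixed degree is controlled through the decay of correlations.

In this article we replace the sum over pairs by one Gaussian integral in one
variable. Apart from homogeneity, the only property of the tree that enters the
proof of the main theorem is $\|P\|<1$.

\section{Main results}
\subsection{The model}
Fix a root $o$, let $d$ be the graph distance, and for $n\ge1$ set
\[
V_n:=\{x\in\T_m:d(o,x)\le n\},\qquad N:=|V_n|=\frac{m(m-1)^n-2}{m-2}.
\]
The sum in \eqref{eq:measure} is the quadratic form of the matrix
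$\Delta^2_\Lambda:=(\Delta^2(x,y))_{x,y\in\Lambda}$, which is positive definite
(see \eqref{eq:elliptic}). So $\prob_\Lambda$ is the centered Gaussian law with
covariance $(\Delta^2_\Lambda)^{-1}$. For $\Lambda=V_n$ we call this law
$\prob_n$ and its covariance $G_n$, with $G_n(x,y)=0$ unless $x,y\in V_n$.
Finally, $(S_k)_{k\ge0}$ is simple random walk, so that
$\prob_x(S_k=y)=P^k(x,y)$.

\subsection{Main results}
All statements hold for every $m\ge3$. Theorems~\ref{thm:inf}--\ref{thm:max0}
are Theorems 2--5 of \citet{CDHR}, who proved the last of them for $m\ge14$.
The first one defines the infinite volume field.

\begin{theorem}\label{thm:inf}
As $n\to\infty$, $\prob_n$ converges weakly to the law $\prob$ of the centered
Gaussian field on $\T_m$ with covariance
\[
G(x,y):=\sum_{k=0}^\infty(k+1)\,\prob_x(S_k=y).
\]
\end{theorem}

By symmetry $G(x,x)=G(o,o)=:\sigma^2$ for all $x$. Write
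$M_n:=\max_{x\in V_n}\vr_x$ and
\[
B_n:=\sqrt{2\log N}-\frac{\log\log N+\log(4\pi)}{2\sqrt{2\log N}},\qquad
A_n:=B_n^{-1},\qquad b_n:=\sigma B_n,\qquad a_n:=\sigma A_n .
\]
The main theorem is the following.

\begin{theorem}\label{thm:max}
For every $\theta\in\R$,
\[
\lim_{n\to\infty}\prob\Big(\frac{M_n-b_n}{a_n}\le\theta\Big)
=\exp(-\e^{-\theta}).
\]
\end{theorem}

The remaining results concern the finite volume field.

\begin{theorem}\label{thm:exp}
We have $\E_n[M_n]/\sqrt{2\log N}\to\sqrt{G(o,o)}$ as $n\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:max0}
Put $\psi_x:=\vr_x/\sqrt{G_n(x,x)}$ for $x\in V_n$. For every $\theta\in\R$,
\[
\lim_{n\to\infty}\prob_n\Big(\frac{\max_{x\in V_n}\psi_x-B_n}{A_n}\le\theta\Big)
=\exp(-\e^{-\theta}).
\]
\end{theorem}

\citet[Section 2.3]{CDHR} ask whether $G_n(x,x)$ can be replaced by $G(o,o)$ in
Theorem~\ref{thm:max0}. As a by-product we find that it cannot: the limit law
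is still Gumbel, but the centering is lower. Let $\tail$ denote the upper tail
of the standard normal law.

\begin{theorem}\label{thm:shift}
Let $c_n$ be the unique solution of
$\sum_{x\in V_n}\tail\big(c_n/\sqrt{G_n(x,x)}\big)=1$. For every $\theta\in\R$,
\[
\lim_{n\to\infty}\prob_n\Big(\frac{M_n-c_n}{a_n}\le\theta\Big)
=\exp(-\e^{-\theta}),
\qquad\text{and}\qquad\lim_{n\to\infty}\frac{b_n-c_n}{a_n}=+\infty .
\]
\end{theorem}

\subsection{Discussion}
\begin{itemize}[leftmargin=*]
\item The whole proof of Theorem~\ref{thm:max} is Sections~\ref{sec:spectral}
and~\ref{sec:max}. It uses no formula for the Green's function, no counting of
pairs, no division into near and distant sites, and no Poisson approximation or
Gaussian comparison theorem. Spectral bounds survive restriction to a subset,
so Theorem~\ref{thm:max0} follows from the same lines, without the analysis of
boundary excursions carried out by \citet{CDHR}.

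\item It is known that bounds on the eigenvalues of the covariance control
Gaussian maxima. \citet{Hartigan} obtains lower bounds in these terms.
\citet{CLX} prove an extreme value limit for the largest squared coordinate
under such an assumption, by inclusion--exclusion. The qualitative limit
\eqref{eq:gumbel} could also be deduced from the normal comparison inequality
of \citet{Berman}, treating large and small correlations separately. What we
contribute is the reduction of the membrane problem to spectral bounds, and the
direct proof of Proposition~\ref{prop:main}.

\item The individual tools are classical, and we prove them where they are
used. The bound on $\|P\|$ is due to \citet{Kesten}. Lemma~\ref{lem:poincare}
is the Gaussian Poincar\'e inequality with a non-optimal constant, and its
proof is the rotation argument of Maurey and Pisier \citep{Pisier}. Splitting
a white noise off a nondegenerate Gaussian vector is a familiar smoothing
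device, for instance in high-dimensional central limit theorems \citep{CCK}.
The proof of Theorem~\ref{thm:inf} is the usual finite section argument for a
positive operator.

\item The argument needs a spectral gap. As it stands it does not apply to
$\mathbb Z^d$, where $\|P\|=1$.
\end{itemize}

\medskip\noindent\textit{Structure of the article.}
Section~\ref{sec:spectral} proves an inequality for Gaussian vectors with
bounded spectrum and checks its hypothesis on the tree. Theorem~\ref{thm:inf}
is proved in Section~\ref{sec:inf}, Theorems~\ref{thm:max} and~\ref{thm:max0}
in Section~\ref{sec:max}, Theorem~\ref{thm:exp} in Section~\ref{sec:exp}, and
Theorem~\ref{thm:shift} in Section~\ref{sec:shift}.

\medskip\noindent\textit{Notation.}
Norms and inner products are those of $\ell^2$, and inequalities between
symmetric operators are meant as quadratic forms. We use the standard facts
$\tail(t)\le\e^{-t^2/2}$ for $t\ge0$ and
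$\tail(t)\sim\e^{-t^2/2}/(t\sqrt{2\pi})$ as $t\to\infty$ (Mills' ratio).

\section{Spectral bounds for the covariance function}\label{sec:spectral}
Let $0<s<1$. A centered Gaussian vector $(\psi_x)_{x\in V}$, with $V$ finite,
will be called \emph{$s$-admissible} if its coordinates have variance one and
its covariance matrix $R$ satisfies
\[
sI\le R\le s^{-1}I .
\]

\subsection{General Gaussian vectors}
\begin{lemma}\label{lem:poincare}
Let $Y$ be a centered Gaussian vector in $\R^V$ with covariance $K\le\beta I$,
and let $F:\R^V\to\R$ be smooth with bounded gradient. Then
$\Var\,F(Y)\le2\beta\,\E\|\nabla F(Y)\|^2$.
\end{lemma}

\begin{proof}
Let $Y'$ be an independent copy of $Y$ and put $Y(\tau):=Y\sin\tau+Y'\cos\tau$.
For each $\tau$ the pair $(Y(\tau),\dot Y(\tau))$ has the same covariance, and
so the same law, as $(Y,Y')$. By the Cauchy--Schwarz inequality,
\begin{align*}
2\,\Var\,F(Y)&=\E\big[(F(Y)-F(Y'))^2\big]
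=\E\Big[\Big(\int_0^{\pi/2}\la\nabla F(Y(\tau)),\dot Y(\tau)\ra\,\dd\tau\Big)^2\Big]\\
&\le\frac{\pi^2}4\,\E\big[\la\nabla F(Y),Y'\ra^2\big]
=\frac{\pi^2}4\,\E\la\nabla F(Y),K\nabla F(Y)\ra
\le4\beta\,\E\|\nabla F(Y)\|^2.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:main}
Let $(\psi_x)_{x\in V}$ be $s$-admissible and let $t_x\ge0$ for $x\in V$. Put
\[
\lambda:=\sum_{x\in V}\tail(t_x),\qquad
\eps:=\sum_{x\in V}\e^{-t_x^2/(2-s)} .
\]
Then
\[
\big|\prob(\psi_x\le t_x\text{ for all }x\in V)-\e^{-\lambda}\big|
\le\eps+\frac{\sqrt\eps}{s}.
\]
\end{proposition}

\begin{proof}
As $R\ge sI$, we may write $\psi=Y+\sqrt s\,\xi$, where $Y$ is centered
Gaussian with covariance $R-sI$, and the $\xi_x$ are i.i.d.\ standard normal
and independent of $Y$. Given $Y$, the events $\{\psi_x>t_x\}$ are independent
and have probabilities $p_x(Y_x)$, where
\[
p_x(y):=\tail\Big(\frac{t_x-y}{\sqrt s}\Big).
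\]
So the probability in the statement equals $\E\prod_x(1-p_x(Y_x))$, and
$W:=\sum_xp_x(Y_x)$ has mean $\lambda$. For numbers $q_x\in[0,1]$ we have
$|\prod(1-q_x)-\prod\e^{-q_x}|\le\sum|1-q_x-\e^{-q_x}|\le\sum q_x^2$. Also
$|\e^{-W}-\e^{-\lambda}|\le|W-\lambda|$. Therefore
\begin{equation}\label{eq:two}
\big|\prob(\psi_x\le t_x\text{ for all }x\in V)-\e^{-\lambda}\big|
\le\sum_{x\in V}\E\big[p_x(Y_x)^2\big]+\sqrt{\Var\,W}.
\end{equation}

Let $\xi'$ be a further independent copy of $\xi$. Then $\E[p_x(Y_x)^2]$ is the
probability that $Y_x+\sqrt s\,\xi_x$ and $Y_x+\sqrt s\,\xi_x'$ both exceed
$t_x$. In that case so does their average, which is centered normal with
variance $1-s/2$. Hence $\E[p_x(Y_x)^2]\le\e^{-t_x^2/(2-s)}$, and the sum in
\eqref{eq:two} is at most $\eps$.

Since $Y_x$ has variance $1-s$, completing the square gives
\[
\E\big[p_x'(Y_x)^2\big]=\frac1{2\pi s}\,\E\big[\e^{-(t_x-Y_x)^2/s}\big]
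=\frac1{2\pi s}\sqrt{\frac{s}{2-s}}\;\e^{-t_x^2/(2-s)}
\le\frac1{2s}\,\e^{-t_x^2/(2-s)}.
\]
The covariance of $Y$ is at most $s^{-1}I$, so Lemma~\ref{lem:poincare} yields
$\Var\,W\le2s^{-1}\sum_x\E[p_x'(Y_x)^2]\le\eps/s^2$.
\end{proof}

\subsection{Regular trees}
From now on
\[
\rho:=\frac{2\sqrt{m-1}}m,\qquad s:=\frac{(1-\rho)^2}4 .
\]
Note that $\rho<1$, because $m^2-4(m-1)=(m-2)^2>0$.

\begin{lemma}\label{lem:spectrum}
The operator $\Delta^2$ is invertible on $\ell^2(\T_m)$, and its inverse has
kernel $G$. If $K$ is the restriction of $G$ or of $G_n$ to $V\times V$, where
$V\subset V_n$, then
\begin{equation}\label{eq:K}
\tfrac14I\le K\le(1-\rho)^{-2}I .
\end{equation}
A centered Gaussian vector with covariance $K$ becomes $s$-admissible when each
coordinate is divided by its standard deviation.
\end{lemma}

\begin{proof}
Let $f\in\ell^2(\T_m)$ and $r:=\sqrt{m-1}$. For every vertex $x$ and every
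child $y$ of $x$ use $2|f(x)f(y)|\le r^{-1}f(x)^2+rf(y)^2$, and sum over the
edges. On the right-hand side $f(x)^2$ receives the coefficient $(m-1)/r+r=2r$
if $x\ne o$, and $m/r\le2r$ if $x=o$. Thus $|\la f,Pf\ra|\le\rho\|f\|^2$. As $P$
is symmetric, $\|P\|\le\rho$, and so
\begin{equation}\label{eq:elliptic}
(1-\rho)^2I\le\Delta^2\le4I,\qquad
(\Delta^2)^{-1}=\Big(\sum_{k\ge0}P^k\Big)^2=\sum_{k\ge0}(k+1)P^k=G .
\end{equation}
Bounds on a quadratic form pass to principal submatrices, and inversion
replaces them by their reciprocals. This gives \eqref{eq:K} for both $G$ and
$G_n$. Finally let $D$ be the diagonal part of $K$. It satisfies \eqref{eq:K}
too, so $sD\le K\le s^{-1}D$, that is, $sI\le D^{-1/2}KD^{-1/2}\le s^{-1}I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:inf}}\label{sec:inf}
View $G_n$ as an operator on $\ell^2(\T_m)$. Let $h=\Delta^2f$ with $f$
finitely supported. Once $V_n$ contains the support of $f$, the restriction of
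$h$ to $V_n$ is $\Delta^2_{V_n}f$, and so $G_nh=f=Gh$. Such functions $h$ are
dense, because $\Delta^2$ is bounded and invertible. Since
$\|G_n\|\le(1-\rho)^{-2}$ by \eqref{eq:K}, it follows that $G_nh\to Gh$ for all
$h\in\ell^2(\T_m)$. In particular $G_n(x,y)\to G(x,y)$ for all $x,y$. The
fields are centered Gaussian, so their finite-dimensional distributions
converge. On the countable product $\R^{\T_m}$ this is weak convergence. \qed

\section{Proof of Theorems~\ref{thm:max} and~\ref{thm:max0}}\label{sec:max}
Fix $\theta\in\R$ and put $u_n(\theta):=B_n+A_n\theta$. Then $u_n(\theta)>0$
for large $n$, and
\[
u_n(\theta)^2=2\log N-\log(4\pi\log N)+2\theta+o(1).
\]
For each $n$ let $(\psi_x)_{x\in V_n}$ be any $s$-admissible vector, and apply
Proposition~\ref{prop:main} with $t_x=u_n(\theta)$ for all $x$. By Mills' ratio
$\lambda=N\,\tail(u_n(\theta))\to\e^{-\theta}$, while
$\eps=N^{1-2/(2-s)+o(1)}\to0$. Hence
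\begin{equation}\label{eq:gumbel}
\lim_{n\to\infty}\prob\Big(\max_{x\in V_n}\psi_x\le u_n(\theta)\Big)
=\exp(-\e^{-\theta}).
\end{equation}
By Lemma~\ref{lem:spectrum} we may take $\psi_x=\vr_x/\sigma$ under $\prob$.
As $\sigma u_n(\theta)=b_n+a_n\theta$, this proves Theorem~\ref{thm:max}. By
the same lemma we may take $\psi_x=\vr_x/\sqrt{G_n(x,x)}$ under $\prob_n$,
which proves Theorem~\ref{thm:max0}. \qed

\section{Proof of Theorem~\ref{thm:exp}}\label{sec:exp}
Write $\sigma_{n,x}:=\sqrt{G_n(x,x)}$ and $\sigma_k:=\sigma_{k,o}$, so that
$\sigma_k\to\sigma$ by Section~\ref{sec:inf}. We need the well-known
monotonicity of the variance in the domain.

\begin{lemma}\label{lem:var}
We have $\sigma_{n,x}\le\sigma$ for $x\in V_n$, and $\sigma_{n,x}\ge\sigma_k$
for $1\le k<n$ and $x\in V_{n-k}$.
\end{lemma}

\begin{proof}
Completing the square shows that, for $x$ in a finite set $\Lambda$,
\begin{equation}\label{eq:variational}
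(\Delta^2_\Lambda)^{-1}(x,x)
=\max\big\{2f(x)-\|\Delta f\|^2:\ f=0\text{ outside }\Lambda\big\}.
\end{equation}
The right-hand side is nondecreasing in $\Lambda$. So $G_n(x,x)$ is at most its
limit $\sigma^2$. If $x\in V_{n-k}$, then $V_n$ contains the ball of radius $k$
around $x$, and for that ball \eqref{eq:variational} equals $\sigma_k^2$ by
symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The upper bound is the standard one, also used by \citet{CDHR}. For $\beta>0$,
Jensen's inequality and Lemma~\ref{lem:var} give
\[
\e^{\beta\E_n[M_n]}\le\sum_{x\in V_n}\E_n\big[\e^{\beta\vr_x}\big]
\le N\e^{\beta^2\sigma^2/2}.
\]
Taking $\beta=\sqrt{2\log N}/\sigma$ we get $\E_n[M_n]\le\sigma\sqrt{2\log N}$.

For the lower bound fix $k$ and $\theta$. The negative part of $M_n$ is at most
$|\vr_o|$. So for large $n$, by Lemma~\ref{lem:var},
\[
\E_n[M_n]\ge\sigma_k\,u_{n-k}(\theta)\,
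\prob_n\Big(\max_{x\in V_{n-k}}\frac{\vr_x}{\sigma_{n,x}}>u_{n-k}(\theta)\Big)
-\sigma .
\]
The probability tends to $1-\exp(-\e^{-\theta})$, by Lemma~\ref{lem:spectrum}
and \eqref{eq:gumbel} with $n-k$ in place of $n$. Moreover
$u_{n-k}(\theta)\sim\sqrt{2\log N}$. Thus
\[
\liminf_{n\to\infty}\frac{\E_n[M_n]}{\sqrt{2\log N}}
\ge\sigma_k\big(1-\exp(-\e^{-\theta})\big).
\]
Now let $\theta\to-\infty$ and $k\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:shift}}\label{sec:shift}
Put $L_n(v):=\sum_{x\in V_n}\tail(v/\sigma_{n,x})$. This function is continuous
and strictly decreasing, with $L_n(0)=N/2>1$ and $L_n(\infty)=0$. So the
equation $L_n(c_n)=1$ has a unique solution, and $c_n>0$. By
Lemma~\ref{lem:var}, for $v\ge0$ and $k<n$,
\[
|V_{n-k}|\,\tail(v/\sigma_k)\le L_n(v)\le N\,\tail(v/\sigma).
\]
Since $|V_{n-k}|/N\to(m-1)^{-k}$ and $\sigma_k\to\sigma$, the quantity
$L_n(c\sqrt{2\log N})$ tends to $0$ if $c>\sigma$ and to $\infty$ if
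$0<c<\sigma$. Hence $c_n\sim\sigma\sqrt{2\log N}$ and $a_nc_n\to\sigma^2$.

Sites of small variance are negligible at such levels. Indeed, if
$v_n\sim\sigma\sqrt{2\log N}$ and $0<\delta<\sigma^2$, then
\begin{equation}\label{eq:small}
\sum_{x\in V_n:\ \sigma_{n,x}^2\le\sigma^2-\delta}\tail(v_n/\sigma_{n,x})
\le N\exp\Big(-\frac{v_n^2}{2(\sigma^2-\delta)}\Big)\longrightarrow0 .
\end{equation}

\medskip\noindent\textit{The Gumbel limit.}
Let $v_n:=c_n+a_n\theta$, so that $v_n^2-c_n^2\to2\theta\sigma^2$. As
$1/4\le\sigma_{n,x}^2\le\sigma^2$, Mills' ratio applies uniformly in $x$ and
gives
\[
L_n(v_n)=(1+o(1))\sum_{x\in V_n}\tail(c_n/\sigma_{n,x})\,
\e^{-\theta\sigma^2/\sigma_{n,x}^2}.
\]
The exponentials are uniformly bounded. The weights $\tail(c_n/\sigma_{n,x})$
sum to one, and by \eqref{eq:small} the sites with
$\sigma_{n,x}^2\le\sigma^2-\delta$ have total weight $o(1)$ for every $\delta$.
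Therefore $L_n(v_n)\to\e^{-\theta}$. Apply Proposition~\ref{prop:main} to
$\psi_x=\vr_x/\sigma_{n,x}$ with $t_x=v_n/\sigma_{n,x}\ge v_n/\sigma$. Then
$\lambda=L_n(v_n)$ and $\eps\le N^{1-2/(2-s)+o(1)}\to0$, so
$\prob_n(M_n\le v_n)\to\exp(-\e^{-\theta})$.

\medskip\noindent\textit{The centering.}
Fix $k\ge1$, and let $n>k$ and $x\in V_n\setminus V_{n-k}$. Choose
$z\notin V_n$ with $d(x,z)=k$ and put $g:=G(x,\cdot)$. Then $\Delta^2g$ is the
indicator of $x$, and $g(z)\ge P^k(x,z)=m^{-k}$. For every $f$ vanishing
outside $V_n$, \eqref{eq:elliptic} gives
\[
\sigma^2-2f(x)+\|\Delta f\|^2=\|\Delta(g-f)\|^2
\ge(1-\rho)^2g(z)^2\ge(1-\rho)^2m^{-2k}=:\delta_k .
\]
By \eqref{eq:variational}, $\sigma_{n,x}^2\le\sigma^2-\delta_k$. Using
\eqref{eq:small} on $V_n\setminus V_{n-k}$ and $\sigma_{n,x}\le\sigma$ on
$V_{n-k}$, we obtain
\[
L_n(b_n+a_n\theta)\le|V_{n-k}|\,\tail(u_n(\theta))+o(1)
=(m-1)^{-k}\e^{-\theta}+o(1).
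\]
As $k$ is arbitrary, $L_n(b_n+a_n\theta)\to0$. Thus for every $\theta\in\R$ we
have $c_n<b_n+a_n\theta$ for all large $n$, which means that
$(b_n-c_n)/a_n\to+\infty$. \qed

\end{document}
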